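# Five geodesics and the systole–diameter inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balacheff, Despré and Parlier proved that the systole $s$ and the diameter $D$ of a closed orientable hyperbolic surface satisfy $4\cosh(s/2)\le 3\cosh D-1$. We give a short, self-contained proof by a dimension count and the pigeonhole principle. It yields the stronger inequality $\sinh(s/2)\le \sin(\pi/5)\sinh D$.

## 1. Introduction

Let $X$ be a closed connected hyperbolic surface. Write $s$ for its systole, the length of a shortest non-contractible loop, and $D$ for its diameter.

**Previous results.** For orientable $X$, two inequalities of Bavard [3] combine to give $4\cosh^2(s/2)\le 3\cosh^2D+1$ (see [2, §2]). Equivalently,
$$\sinh(s/2)\le \sin(\pi/3)\,\sinh D .$$
Balacheff, Despré and Parlier [2, Theorem 1.1] improved this to
$$4\cosh(s/2)\le 3\cosh D-1. \tag{1}$$
To my knowledge, (1) is the best previous genus-independent bound, and theirs is the only previous proof.

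That proof pushes two opposite points off a systole until a third shortest path appears between them. The three paths span either a pair of pants or a one-holed torus. Each case needs its own quadrilateral formula and optimization over angles. The torus case also needs Bavard's lower bound on the diameter.

**Theorem.** *Every closed hyperbolic surface $X$, orientable or not, satisfies*
$$\sinh(s/2)\le \sin(\pi/5)\,\sinh D. \tag{2}$$
*If $\chi(X)\le -2$, and in particular if $X$ is orientable, then (1) holds with strict inequality.*

**What is new.** The new contributions are inequality (2) and the resulting proof of (1). The authors of [2] also consider starting from two points at distance $D$. They use three shortest paths between these points, and obtain only (1) with $+1$ in place of $-1$. But there are always *five* shortest paths, and with five a single isosceles triangle is enough. The proof needs no topological case analysis, no quadrilaterals, no optimization and neither of Bavard's inequalities.

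The existence of five paths is due to Horja [4, Theorem 3.4]. He showed that on a negatively curved $n$-manifold, any two points that locally maximize the distance are joined by at least $2n+1$ shortest paths. (See [1] for an analogue in polygonal domains.) We do not assume his theorem. Section 2 proves what we need, using his idea that distance is strictly convex except when a segment slides along itself; related computations appear in [6]. Since we need only one pair of points, we may choose a pair with the fewest shortest paths, and this reduces the argument to a few lines.

## 2. Five geodesics

Write $X=\Gamma\backslash\mathbb H$, where $\Gamma$ is a discrete group of isometries acting freely on the hyperbolic plane $(\mathbb H,d)$.

Let $x(t)$ and $y(t)$ be constant-speed geodesics in $\mathbb H$, possibly stationary, with $x(0)\ne y(0)$. We say that the pair *slides* if both points move along the line through $x(0)$ and $y(0)$, in the same direction and at the same speed. The distance between them is then constant.

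**Lemma 1.** *If the pair does not slide, then $f(t)=\cosh d(x(t),y(t))$ satisfies $f''(0)>0$.*

*Proof.* Use the hyperboloid model, with the form $\langle a,b\rangle=a_0b_0-a_1b_1-a_2b_2$. Let $u,v$ be the initial velocities. Then $f=\langle x,y\rangle$, $x''=|u|^2x$ and $y''=|v|^2y$. With $\ell=d(x(0),y(0))>0$, choose coordinates in which
$$x(0)=(1,0,0),\qquad y(0)=(\cosh\ell,\sinh\ell,0),$$
$$u=(0,u_1,u_2),\qquad v=(v_1\sinh\ell,\ v_1\cosh\ell,\ v_2).$$
Then $|u|^2=u_1^2+u_2^2$ and $|v|^2=v_1^2+v_2^2$, so
$$
\begin{aligned}
f''(0)&=(|u|^2+|v|^2)\cosh\ell-2(u_1v_1\cosh\ell+u_2v_2)\\
&=(u_1-v_1)^2\cosh\ell+(u_2-v_2)^2+(u_2^2+v_2^2)(\cosh\ell-1).
\end{aligned}
$$
This is positive unless $u_1=v_1$ and $u_2=v_2=0$, which is the sliding case. ∎

**Lemma 2.** *There are $x,y\in\mathbb H$ such that at least five points of the orbit $\Gamma y$ lie at distance exactly $D$ from $x$.*

*Proof.* Call $(x,y)$ *diametral* if $d(x,\gamma y)\ge D$ for all $\gamma\in\Gamma$. Such pairs exist because $X$ is compact. For each of them, the set
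$$N(x,y)=\{\gamma\in\Gamma: d(x,\gamma y)=D\}$$
is finite by discreteness, and nonempty because $D$ is the diameter. Choose a diametral pair for which $N=N(x,y)$ has the least possible size $k$. Suppose that $k\le4$.

For $(u,v)\in T_x\mathbb H\oplus T_y\mathbb H\cong\mathbb R^4$, put
$$x(t)=\exp_x(tu),\qquad y(t)=\exp_y(tv),\qquad f_\gamma(t)=\cosh d(x(t),\gamma y(t)).$$
The $k$ numbers $f_\gamma'(0)$, $\gamma\in N$, are linear forms in $(u,v)$. Choose $(u,v)\neq(0,0)$ on which $k-1$ of them vanish. If $k\le2$, this is at most one linear condition, so in that case we can and do take $u=0$. Changing the sign of $(u,v)$ if necessary makes the remaining form nonnegative. Thus $f_\gamma'(0)\ge0$ for all $\gamma\in N$.

For all sufficiently small $t>0$, the following hold.

- If $\gamma\notin N$, then $d(x(t),\gamma y(t))>D$. Indeed, by discreteness these distances all exceed some fixed $D+\varepsilon$ at time $0$, and they change by at most $t(|u|+|v|)$.
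- If $\gamma\in N$, then by Lemma 1 either $d(x(t),\gamma y(t))>D$, or the pair $x(t),\gamma y(t)$ slides and its distance remains $D$.

So $(x(t),y(t))$ is again diametral, and $N(x(t),y(t))$ consists of those $\gamma\in N$ whose pair slides. By the minimality of $k$, all $k$ pairs slide.

Sliding forces $|u|=|v|$, so $u\ne0$. It also forces the $k$ distinct points $\gamma y$, $\gamma\in N$, to lie on the line through $x$ tangent to $u$. That line has only two points at distance $D$ from $x$, so $k\le2$. But in that case we took $u=0$, a contradiction. ∎

## 3. Proof of the theorem

Among the five points of Lemma 2, some two, $y'$ and $y''$, subtend an angle $\theta\le2\pi/5$ at $x$. They are distinct points of one orbit, so the segment joining them projects to a non-contractible loop. Hence $d(y',y'')\ge s$. Cutting the isosceles triangle $xy'y''$ into two right triangles gives
$$\sinh\frac s2\le\sinh\frac{d(y',y'')}2=\sin\frac\theta2\,\sinh D\le\sin\frac\pi5\,\sinh D .$$
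This proves (2).

Now suppose $\chi(X)\le-2$, and put $c=\cosh D$. A closed disc of radius $D$ in $\mathbb H$ has area $2\pi(c-1)$. It projects onto $X$, which has area $2\pi|\chi(X)|\ge4\pi$. Hence $c\ge3$. Since $\sin^2(\pi/5)=(5-\sqrt5)/8<3/8$, inequality (2) gives
$$16\cosh^2\frac s2<16+6(c^2-1)=(3c-1)^2-3(c-3)(c+1)\le(3c-1)^2 .$$
Taking square roots gives (1), with strict inequality. ∎

## 4. Remarks

The results quoted in this section play no part in the proof above.

**The constant.** For large $D$, inequality (1) bounds $e^{s/2-D}$ by $3/4+o(1)$. Inequality (2) replaces $3/4$ by $\sin(\pi/5)=0.587\ldots$. We do not claim that this is optimal. The Bolza surface has $\cosh(s/2)=1+\sqrt2$ [5] and $\cosh D=3+2\sqrt2$ [7], so it satisfies
$$\frac{\sinh^2(s/2)}{\sinh^2D}=\frac1{4+2\sqrt2}=\sin^2\frac\pi8 .$$
The best constant in (2) therefore lies between $\sin(\pi/8)$ and $\sin(\pi/5)$.

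**The ratio $s/D$.** Put $\kappa=1/\sin(\pi/5)$ and $h(r)=\operatorname{arcsinh}(\kappa\sinh r)$, so that (2) reads $D\ge h(s/2)$. The function $h$ vanishes at $0$. It is concave on $[0,\infty)$, because
$$h'(r)^2=1+\frac{\kappa^2-1}{1+\kappa^2\sinh^2r}$$
is decreasing. So $r/h(r)$ is increasing, and any bound $s\le s_0$ gives $s/D\le s_0/h(s_0/2)$. For orientable surfaces of genus two, Jenni's bound $s\le2\operatorname{arccosh}(1+\sqrt2)$ [5] then gives $s/D<1.51$. The corresponding bound in [2] is $1.575\ldots$.
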